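# The exact interaction law and the Toda dynamics of Adlam–Allen solitary waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitary waves of the Adlam–Allen model of a cold magnetized plasma repel each other with an exponentially decaying force. The known equation for their separation contains a speed-dependent factor that was fitted to simulations. We find this factor in closed form for all physical speeds, and it matches the nine published values to within 0.3%. We then prove that a train of $N$ waves with nearly equal speeds follows an explicit Toda lattice for all positive times, with error bounds. This long-time theorem requires a spectral stability condition for one wave. We prove the condition for speeds close to the linear wave speed and assume it for the others.

## I. Introduction

The compression pulse of Adlam and Allen [1] is one of the oldest solitary waves of plasma physics. Their model, called the AA model below, was recently revisited and connected to the Korteweg–de Vries (KdV) equation [2]. Later work has treated its envelope solitons and shocks [3].

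The interaction of two AA waves was studied by Malomed, Kevrekidis, Koukouloyannis, Whitaker and Frantzeskakis [4]. By an energy argument and by Manton's method [5], they found a repulsive force $Ae^{-\kappa L}$ at separation $L$. Newton's law with the mass $M=\int u^2dx$, where $u$ is the perturbation of the inverse density, disagreed with their simulations. They therefore wrote
$$
\ddot L=\frac{2\alpha(v)A}{M}\,e^{-\kappa L},\tag{1}
$$
fitted $\alpha$ at nine speeds $v$, and left its origin open. We know of no later determination of $\alpha$.

There are formal and rigorous precedents in other models. The idea that a soliton's inertia is the derivative of its momentum with respect to speed, and that soliton trains behave like Toda lattices, goes back to the perturbation theory of Gorshkov and Ostrovsky [6]. Interaction laws have been proved for generalized KdV and BBM equations by Mizumachi [7], Martel and Merle [8], and Jendrej [9].

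Those proofs use the fact that a combination of energy and momentum is positive up to finitely many directions. In the AA model this combination has infinitely many negative directions. We use instead the exponential weights of Pego and Weinstein [10], together with convexity of the energy, as Friesecke and Pego did for lattices [11] (see also [12,13]).

Here we determine $\alpha$ exactly, derive the equations of motion of $N$ waves with controlled errors at every speed, and justify them for all positive times under the spectral condition.

Section II introduces the model and computes the mass. Section III states the theorems and derives the equations of motion. Section IV compares them with Ref. [4], and Section V concludes. Appendix A contains the long-time proof and Appendix B the linear theory.

## II. The model, its solitary waves, and their mass

### A. The AA system and its solitary waves

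The inverse density $R$ and the magnetic field $B$ satisfy $R_{tt}+\frac12(B^2)_{xx}=0$ and $B_{xx}=RB-R_0B_0$. We scale the background to $R_0=B_0=1$. Setting $R=1+u$, $B=1+w$, and denoting the fluid velocity by $q$, we have
$$
u_t=q_x,\qquad q_t=-\left(w+\tfrac12w^2\right)_x,\qquad (1+u-\partial^2)w=-u,\tag{2}
$$
where $\partial=\partial_x$. For $1<v<2$, put $r=\sqrt{v^2-1}$ and $\kappa=r/v$. The solitary wave [1,2] is $(u,q)=\Phi_v(x-vt)$, where
$$
\Phi_v=(u_v,q_v)=(-Q_v,\,vQ_v),\qquad Q_v=\frac{w_v+\frac12w_v^2}{v^2},\qquad w_v=\frac{2r^2}{1+v\cosh\kappa x}.
$$
It satisfies $1+u_v\ge 2/v-1>0$. Its tail is $w_v=c_ve^{-\kappa|x|}+O(e^{-2\kappa|x|})$, with $c_v=4r^2/v$.

### B. The Hamiltonian structure

Let $Y=(u,q)$ belong to $X=H^{-1}\times L^2$, with norm $\|\cdot\|$. The dual space is $X^*=H^1\times L^2$, and $\langle\cdot,\cdot\rangle$ is the integral pairing.

Multiplication maps $H^{-1}\times H^1$ continuously into $H^{-1}$. Hence $G=(1+u-\partial^2)^{-1}:H^{-1}\to H^1$ is analytic in $u$ on the open set where $1+u-\partial^2$ is coercive. On this set $w=-Gu$, and (2) is the ordinary differential equation
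$$
Y_t=JH'(Y),\qquad J(f,g)=(g_x,f_x),\qquad H=\tfrac12\int(q^2+uGu)\,dx .
$$
The operator $J:X^*\to X$ is bounded and skew, and
$$
H'=\left(-w-\tfrac12w^2,\;q\right),\qquad H''=\operatorname{diag}(BGB,\;1).
$$
Near a sum of well separated solitary waves, $B\ge\frac12$ and $G$ is uniformly bounded and coercive. Thus $H''$ is uniformly coercive on $X$ there.

The gradient of the momentum $P=-\int uq\,dx$ at the wave is $Z_v=(-q_v,-u_v)$. It obeys
$$
JZ_v=-\Phi_v',\qquad H'(\Phi_v)=vZ_v.\tag{3}
$$

### C. The mass

The momentum of the wave is $P(v)=vM(v)$, where $M=\int Q_v^2dx$. With $s=1+w_v/2$, the profile satisfies $v^2w_v'^2=w_v^2(v^2-s^2)$ and $Q_v=sw_v/v^2$. Therefore
$$
M=\frac8{v^3}\int_1^v\frac{s^2(s-1)\,ds}{\sqrt{v^2-s^2}}=\frac{4}{3v^3}\left[(4v^2-1)r-3v^2\arctan r\right].
$$
The quantity that enters the equations of motion is
$$
m(v)=\frac{dP}{dv}=\langle Z_v,\partial_v\Phi_v\rangle=\frac{8r(2v^2+1)}{3v^3}.\tag{4}
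$$
It exceeds $M$ by $v\,dM/dv$, because a wave cannot change its speed without changing its shape.

## III. The interaction of well separated waves

### A. Statement of the results

Fix $v\in(1,2)$ and $N\ge2$. For positions $x_1<\dots<x_N$ and speeds $v_j$ near $v$, write $\Phi_j=\Phi_{v_j}(\cdot-x_j)$, and similarly for other profiles. Set
$$
S=\sum_j\Phi_j,\quad L_j=x_{j+1}-x_j,\quad d=\min_jL_j,\quad \delta=e^{-\kappa d},\quad \sigma=\max_j|v_j-v|,
$$
$$
F_j=A\left(e^{-\kappa L_{j-1}}-e^{-\kappa L_j}\right),\qquad A=\frac{32r^6}{v^4},\qquad L_0=L_N=\infty .
$$
Here $\kappa$ and $A$ are evaluated at the reference speed $v$.

**Theorem 1 (all speeds).** *Let $0<\gamma\le1/10$. Suppose that, on some time interval, a solution of (2) is sufficiently close in $X$ to sums $S$ with $\sigma$ and $\delta$ sufficiently small. Then $Y=S+\eta$, with $C^1$ parameters determined by $\langle Z_j,\eta\rangle=\langle Z_j',\eta\rangle=0$, and*
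$$
\dot x_j=v_j+O(\|\eta\|+\delta^{1-\gamma}),\qquad
m(v_j)\dot v_j=F_j+O(\sigma\delta^{1-\gamma}+\delta^{2-2\gamma}+\|\eta\|^2).\tag{5}
$$

To show that $\eta$ remains small, we need the linearization about one wave,
$$
\mathcal A=v\partial+JH''(\Phi_v).
$$
It acts on the space $X_a$ with norm $\|\eta\|_a=\|e^{ax}\eta\|$, for small $a>0$. Define $\Xi_v=\int_{-\infty}^x(\partial_vq_v,\partial_vu_v)\,dx'$, so that $J\Xi_v=\partial_v\Phi_v$ and $\Xi_v'=-\partial_vZ_v$. Differentiating (3) gives
$$
\mathcal A\Phi_v'=0,\quad \mathcal A\,\partial_v\Phi_v=-\Phi_v',\quad \mathcal A^*Z_v=0,\quad \mathcal A^*\Xi_v=-Z_v .
$$
Also $\langle Z_v,\Phi_v'\rangle=0$ and $\langle \Xi_v,\Phi_v'\rangle=m$. Hence
$$
X_a^0=\{\eta\in X_a:\langle Z_v,\eta\rangle=\langle\Xi_v,\eta\rangle=0\}
$$
is an invariant complement of the span of $\Phi_v'$ and $\partial_v\Phi_v$. The spectral condition, of the type used in [10,11], is the following.

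**(SC)** For all sufficiently small $a>0$, the restriction of $\mathcal A$ to $X_a^0$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$.

**Theorem 2 (all positive times).** *Let $v\in(1,2)$ satisfy (SC), let $\gamma>0$, and let $y(\tau)$ be any solution of the Toda lattice*
$$
m(v)\,\ddot y_j=A\left(e^{-\kappa(y_j-y_{j-1})}-e^{-\kappa(y_{j+1}-y_j)}\right),\qquad y_0=-\infty,\quad y_{N+1}=+\infty.\tag{6}
$$
*For small $\varepsilon>0$, put $\ell=(2/\kappa)\ln(1/\varepsilon)$ and take*
$$
Y(0)=\sum_j\Phi_{v+\varepsilon\dot y_j(0)}\big(\cdot-j\ell-y_j(0)\big)+\eta_0,\qquad \|(1+e^{x-\ell})\eta_0\|\le\varepsilon^2 .
$$
*Then the solution exists for all $t\ge0$ and can be written as $Y=S+\eta$, where*
$$
|x_j-vt-j\ell-y_j(\varepsilon t)|\le C\varepsilon^{1-\gamma}(1+\varepsilon t),
$$
$$
|v_j-v-\varepsilon\dot y_j(\varepsilon t)|\le C\varepsilon^{2-\gamma},\qquad \|\eta\|\le C\varepsilon^{3/2-\gamma}.
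$$
*The constant $C$ does not depend on $\varepsilon$, $t$ or $\eta_0$.*

**Proposition 3.** *There is $v_*>1$ such that (SC) holds for $1<v<v_*$.*

Theorem 2 covers waves launched with equal speeds, as in [4], as well as slow overtaking collisions of any number of waves. It is proved in Appendix A, and Proposition 3 in Appendix B.

### B. The force

Let $I=H'(S)-\sum_kH'(\Phi_k)$. A subscript $S$ denotes a quantity evaluated at $S$.

**Lemma 4.** *For small $\sigma$ and $\delta$, and for $\zeta_j=\Phi_j'$ or $\partial_v\Phi_j$,*
$$
\|I\|_{X^*}+\|(H''(S)-H''(\Phi_j))\zeta_j\|_{X^*}\lesssim\delta^{1-\gamma},
$$
$$
\langle\Phi_j',I\rangle=F_j+O(\sigma\delta^{1-\gamma}+\delta^{2-2\gamma}).
$$

*Proof.* The profiles and their derivatives in $x$ and $v$ are $O(e^{-(1-\gamma/2)\kappa|x-x_j|})$. A product of two different waves is therefore $O(\delta^{1-\gamma})$ in $H^1$. The integral of a product of three different waves, or of the squares of two, is $O(\delta^{2-2\gamma})$.

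Put $W=\sum_kw_k$ and $\Theta=\sum_{k\ne l}u_kw_l$. The last equation of (2) gives $w_S=W+\omega$, with $\omega=-G_S\Theta$. The second component of $I$ vanishes, and the first is
$$
I_1=-(1+W)\omega-\tfrac12\omega^2-\sum_{k<l}w_kw_l.\tag{7}
$$
This proves the bound on $I$.

For $D=\partial_x$ or $\partial_v$, we have $(1+u_j-\partial^2)Dw_j=-(1+w_j)Du_j$. Consequently
$$
G_S\big((1+W)Du_j\big)=-Dw_j+O_{H^1}(\delta^{1-\gamma}).\tag{8}
$$
Together with the bound on $\omega$, this proves the estimate for $H''$.

Insert (7) into $\int u_j'I_1\,dx$, and use (8) and the symmetry of $G_S$. Up to $O(\delta^{2-2\gamma})$,
$$
\langle\Phi_j',I\rangle=-\int\Big(\Theta w_j'+u_j'\sum_{k<l}w_kw_l\Big)dx
=-\sum_{l\ne j}\int\Big[(u_jw_j)'w_l+\tfrac12(w_j^2)'u_l\Big]dx .
$$
Replacing every speed by $v$ costs $O(\sigma\delta^{1-\gamma})$. Replacing $u_l$ by $-w_l/v^2$ costs $O(\delta^{2-2\gamma})$. The $l$th term then becomes $-\int g'(x-x_j)\,w_v(x-x_l)\,dx$, where
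$$
g=u_vw_v-\frac{w_v^2}{2v^2}=w_v''-\kappa^2w_v=O(e^{-2\kappa|x|}).
$$
For $l>j$, we may replace $w_v(x-x_l)$ by $c_ve^{\kappa(x-x_l)}$, again at the cost $O(\delta^{2-2\gamma})$. Since
$$
\int ge^{\kappa x}dx=\Big[e^{\kappa x}(w_v'-\kappa w_v)\Big]_{-\infty}^{\infty}=-2\kappa c_v,
$$
the term equals $-2\kappa^2c_v^2e^{-\kappa(x_l-x_j)}=-Ae^{-\kappa(x_l-x_j)}$. For $l<j$ the sign is reversed, by parity. Terms with $|l-j|\ge2$ are $O(\delta^2)$. ∎

This is the force found in [4].

### C. The equations of motion

*Proof of Theorem 1.* The Jacobian of the orthogonality conditions is a small perturbation of a matrix built from the nonzero numbers $m(v_j)$ and $\langle Z_j',\Phi_j'\rangle=2v_j\int Q_j'^2dx$. The implicit function theorem therefore gives the decomposition. The remainder satisfies
$$
\eta_t=J\left[H''(S)\eta+\mathcal R+I\right]+\rho,\tag{9}
$$
where
$$
\mathcal R=H'(S+\eta)-H'(S)-H''(S)\eta,\qquad
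\rho=\sum_k\left[(\dot x_k-v_k)\Phi_k'-\dot v_k\,\partial_v\Phi_k\right].
$$
Let $\mu=\sum_k(|\dot x_k-v_k|+|\dot v_k|)$, and differentiate $\langle Z_j,\eta\rangle=0$ in time. By (3),
$$
\langle Z_j,Jf\rangle=\langle\Phi_j',f\rangle,\qquad H''(\Phi_j)\Phi_j'=v_jZ_j'.
$$
The terms linear in $\eta$ thus combine into
$$
\big\langle(v_j-\dot x_j)Z_j'+\dot v_j\partial_vZ_j+(H''(S)-H''(\Phi_j))\Phi_j',\ \eta\big\rangle .
$$
Also $\langle Z_j,\rho\rangle=-m(v_j)\dot v_j+O(\mu\delta^{1-\gamma})$. Lemma 4 now yields
$$
m(v_j)\dot v_j=\langle\Phi_j',I\rangle+\langle\Phi_j',\mathcal R\rangle+O\big(\delta^{1-\gamma}\|\eta\|+\mu\|\eta\|+\mu\delta^{1-\gamma}\big).\tag{10}
$$
Differentiating $\langle Z_j',\eta\rangle=0$ gives
$$
|\dot x_j-v_j|\lesssim|\dot v_j|+(1+\mu)(\|\eta\|+\delta^{1-\gamma}).
$$
Hence $\mu\lesssim\|\eta\|+\delta^{1-\gamma}$. Since $\|\mathcal R\|_{X^*}\lesssim\|\eta\|^2$, (5) follows from (10) and Lemma 4. ∎

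For initial data that are exactly a sum of equal waves, (9) and Gronwall's inequality give $\|\eta\|\lesssim\delta^{1-\gamma}e^{Ct}$. At every speed, the error in the equation for $\dot v_j$ is therefore $o(\delta)$ for $t\le c\ln(1/\delta)$, without any use of (SC).

## IV. Comparison with earlier results

For two waves, the leading terms of (5), or equivalently (6), give
$$
\boxed{\ \ddot L=\frac{2A}{m}e^{-\kappa L}=\frac{24\,(v^2-1)^{5/2}}{v\,(2v^2+1)}\,e^{-\kappa L}.\ }\tag{11}
$$
The factor in (1) is therefore
$$
\alpha(v)=\frac Mm=\frac{1}{2(2v^2+1)}\left[4v^2-1-\frac{3v^2\arctan\sqrt{v^2-1}}{\sqrt{v^2-1}}\right].\tag{12}
$$
The table compares this formula with the values fitted in Table I of [4].

| $v$ | 1.5 | 1.55 | 1.6 | 1.65 | 1.7 | 1.75 | 1.8 | 1.85 | 1.9 |
|---|---|---|---|---|---|---|---|---|---|
| Fit [4] | 0.2653 | 0.2855 | 0.3045 | 0.3227 | 0.34 | 0.3565 | 0.3724 | 0.3874 | 0.4019 |
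| Eq. (12) | 0.2656 | 0.2858 | 0.3050 | 0.3232 | 0.3407 | 0.3573 | 0.3733 | 0.3885 | 0.4030 |

Every discrepancy is below 0.3%. As $v\to1$, (12) behaves as $(v^2-1)/3$. The interpolating function $1.05(v^2-1)^2/v^{9/2}$ of [4] thus does not extend to small amplitudes.

For two waves that start with equal speeds, the solution of (11) is
$$
L(t)=L(0)+\frac2\kappa\ln\cosh(\kappa\,\Delta v\,t),\qquad
\Delta v=(v^2-1)\sqrt{\frac{12}{2v^2+1}}\;e^{-\kappa L(0)/2}.\tag{13}
$$
The limiting speeds are $v\pm\Delta v$. Under (SC), Theorem 2 with $\varepsilon=e^{-\kappa L(0)/2}$ justifies (13) for all $t\ge0$.

Near $v=1$, the prefactor of $\Delta v$ is $4(v-1)$. This corrects the estimate $8(v-1)^{3/2}$ of [4]. That estimate balanced the energy at fixed mean speed, whereas the conserved quantity is the total momentum.

There is also an independent check. In a collision of waves with speeds $v\pm\Delta v$, Eq. (11) advances the faster one by
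$$
\frac2\kappa\ln\left[\sqrt{\frac3{2v^2+1}}\;\frac{v^2-1}{\Delta v}\right].
$$
As $v\to1$, this agrees with the exact KdV shift $(2/\kappa)\ln[(\kappa_1+\kappa_2)/(\kappa_1-\kappa_2)]$ for nearly equal solitons with $v_j-1=\kappa_j^2/2$.

## V. Conclusions

The empirical factor in the AA interaction law is the ratio of $P/v$ to $dP/dv$, and it is given by (12). At every physical speed, any solution that stays sufficiently close to a well separated train obeys the equations of motion (5). Under (SC), trains do stay close, and they follow the Toda lattice (6) for all positive times.

Two limitations remain. First, we have proved (SC) only near $v=1$, so at larger speeds, including those in the table, Theorem 2 is conditional. Second, our norm controls the magnetic field uniformly but controls $u$ only in $H^{-1}$. We do not exclude that $R$ vanishes somewhere in the emitted radiation, although the system (2) remains well defined if it does.

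## Appendix A: Proof of Theorem 2

It suffices to treat $\gamma\le1/10$ and to obtain the stated bounds with $4\gamma$ in place of $\gamma$. Constants may depend on $v,N,\gamma,y$ and $a$. The symbol $o(1)$ denotes quantities that vanish with $\varepsilon$, uniformly in $t$.

### 1. Decomposition and a priori bounds

We now impose
$$
\langle Z_j,\eta\rangle=\langle\Xi_j,\eta\rangle=0,\tag{A1}
$$
and measure the remainder by
$$
n=\|e^{a(x-x_1)}\eta\| .
$$
Up to small terms, the Jacobian of (A1) is block triangular, with diagonal entries $\pm m$ and bounded off-diagonal entries. At $t=0$, condition (A1) can thus be achieved by changing the parameters by $O(\varepsilon^2)$. It is then propagated by the differentiated equations below, the flow being locally well posed in $X\cap X_a$. Equations (9) and (10) still hold, since they used only $\langle Z_j,\eta\rangle=0$.

With $\tau=\varepsilon t$, define
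$$
e_j=x_j-vt-j\ell-y_j(\tau),\qquad p_j=(v_j-v)/\varepsilon-\dot y_j(\tau).
$$
We work on a maximal time interval on which
$$
\|\eta\|\le\varepsilon,\qquad n\le\delta^{3/4},\qquad |e|\le\varepsilon^{1/2}(1+\tau),\qquad |p|\le1.\tag{A2}
$$
By Moser's theorem [14], the velocities of any solution of (6) converge to strictly increasing limits as $\tau\to+\infty$. Thus (A2) implies
$$
\sigma\lesssim\varepsilon,\qquad d\ge\ell+c\tau-C,\qquad \delta\lesssim\varepsilon^2e^{-c\tau},\qquad x_N-x_1\le C_0d,
$$
with $C_0$ independent of $a$.

Fix $a$ so small that (SC) applies and $aC_0\le\gamma\kappa$. Then
$$
e^{a(x_N-x_1)}\le\delta^{-\gamma}.\tag{A3}
$$
In particular, $\|\eta(0)\|\lesssim\varepsilon^2$ and $n(0)\lesssim\delta(0)^{1-\gamma}$, so (A2) holds strictly at $t=0$.

We also require $4a^2<2/v-1$ and $4a<\kappa$. Then $G_S$ is bounded in the spaces with weights $e^{\pm ax}$ and $e^{2ax}$, and so is $G_Y$, by a Neumann series.

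Let $\tilde\omega=w_Y-w_S=-G_Y(B_S\eta_1)$. Direct substitution gives
$$
\mathcal R=\big(B_SG_S(\eta_1\tilde\omega)-\tfrac12\tilde\omega^2,\ 0\big).
$$
Distributing the weights between the two factors, we obtain
$$
\|e^{a(x-x_1)}\mathcal R\|_{X^*}\lesssim\|\eta\|\,n,\qquad \|e^{2a(x-x_1)}\mathcal R\|_{X^*}\lesssim n^2.\tag{A4}
$$
Likewise, (7) and (A3) give
$$
\|e^{a(x-x_1)}I\|_{X^*}\lesssim\delta^{1-2\gamma},\qquad \|e^{-a(x-x_1)}I\|_{X^*}\lesssim\delta^{1-\gamma}.\tag{A5}
$$

### 2. Positions and speeds

Differentiate $\langle\Xi_j,\eta\rangle=0$, using
$$
J\Xi_j=\partial_v\Phi_j,\qquad H''(\Phi_j)\partial_v\Phi_j=Z_j-v_j\Xi_j'.
$$
As in (10), the leading terms linear in $\eta$ cancel. Since $x_j\ge x_1$, the pairings of $\eta$ with $\Xi_j'$ and $\partial_v\Xi_j$ are $O(n)$. Moreover, $\langle\Xi_j,\partial_v\Phi_k\rangle=O(1)$, and for $k\ne j$,
$$
\langle\Xi_j,\Phi_k'\rangle=-\langle\Xi_j',\Phi_k\rangle=O(\delta^{1-\gamma}).
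$$
Lemma 4 and (A4) therefore give
$$
|\dot x_j-v_j|\lesssim\sum_k|\dot v_k|+\delta^{1-\gamma}+n^2+\mu(n+\delta^{1-\gamma}).
$$
In (10), we have $|\langle\Phi_j',\mathcal R\rangle|\lesssim n^2\le\delta^{3/2}\lesssim\varepsilon\delta$. Combining these estimates,
$$
\mu\lesssim\delta^{1-\gamma},\qquad m(v)\dot v_j=F_j+O(\varepsilon\delta^{1-\gamma}).\tag{A6}
$$
Subtracting (6) yields
$$
\frac{de}{d\tau}=p+O(\varepsilon^{1-2\gamma}e^{-c\tau}),\qquad
\left|\frac{dp}{d\tau}\right|\lesssim e^{-c\tau}\big(|e|+\varepsilon^{1-2\gamma}\big).
$$
Initially $|e|+|p|\lesssim\varepsilon$. Because $(1+\tau)e^{-c\tau}$ is integrable, Gronwall's inequality gives
$$
|p|\lesssim\varepsilon^{1-2\gamma},\qquad |e|\lesssim\varepsilon^{1-2\gamma}(1+\tau).\tag{A7}
$$

### 3. The weighted norm

Let $\Pi$ be the projection onto $X_a^0$ along $\Phi_v'$ and $\partial_v\Phi_v$. By Lemma 5 below,
$$
\mathcal Q(f)=\int_0^\infty\|e^{t\mathcal A}\Pi f\|_a^2\,dt
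$$
is a bounded quadratic form. It is equivalent to $\|\Pi f\|_a^2$, since $\mathcal A$ generates a group. Its derivative along $f_t=\mathcal Af$ is $-\|\Pi f\|_a^2$.

Choose a smooth partition of unity $\chi_j(x,t)$ that changes from $\chi_j$ to $\chi_{j+1}$ in the middle third of $[x_j,x_{j+1}]$. We can arrange that $\partial_x\chi_j$, $\partial_x^2\chi_j$, $\partial_t\chi_j$ and $\partial_x\partial_t\chi_j$ are $O(1/d)$. Set
$$
\eta^j(x,t)=e^{a(x_j-x_1)}(\chi_j\eta)(x+x_j,t),
$$
so that $\sum_j\|\eta^j\|_a^2\asymp n^2$.

Let $\bar\Phi=(\bar u,\bar q)=\Phi_v(\cdot-x_j)$, and let $\bar G$ be the corresponding resolvent. Then
$$
\chi_jG_S-\bar G\chi_j=\bar G\left[\chi_j(\bar u-u_S)-2\chi_j'\partial-\chi_j''\right]G_S .
$$
The bracket is $o(1)$ from $H^1$ to $H^{-1}$, with or without the weight. Also $\chi_j(w_S-\bar w)=o(1)$ in $H^1$. Hence, as operators on $X_a$,
$$
\chi_jJH''(S)-JH''(\bar\Phi)\chi_j=o(1).
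$$
The unbounded transport term is handled, as in [10], by writing
$$
\dot x_j\partial+JH''(\Phi_v)=\frac{\dot x_j}{v}\mathcal A+\Big(1-\frac{\dot x_j}v\Big)JH''(\Phi_v).
$$
The last operator has norm $O(\varepsilon)$. Equations (9) and (A3)–(A6) now give, in the mild sense,
$$
\partial_t\eta^j=\frac{\dot x_j}{v}\mathcal A\eta^j+g_j,\qquad \|g_j\|_a\le o(1)\,n+C\delta^{1-2\gamma}.
$$

Next, (A1) gives
$$
|\langle\Xi_v,\eta^j\rangle|\le n\,\big\|e^{-a(x-x_j)}\big[\chi_j\Xi_v(\cdot-x_j)-\Xi_j\big]\big\|_{X^*}=o(1)\,n .
$$
The same bound holds with $Z$ in place of $\Xi$. Thus $\|(1-\Pi)\eta^j\|_a=o(1)\,n$, and $\mathcal L=\sum_j\mathcal Q(\eta^j)$ is equivalent to $n^2$.

The formula for the derivative of $\mathcal Q$ extends to mild solutions by density, and it yields
$$
\dot{\mathcal L}\le-c\mathcal L+C\delta^{2-4\gamma}.
$$
Since $\ln\delta$ has Lipschitz constant $O(\varepsilon)$ in $t$, integration gives
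$$
n\lesssim\delta^{1-2\gamma}.\tag{A8}
$$

### 4. The energy norm

By coercivity of $H''$, the relative energy
$$
\mathcal E=H(Y)-H(S)-\langle H'(S),\eta\rangle
$$
is equivalent to $\|\eta\|^2$. Conservation of $H$, the skewness of $J$, and the identity $JH'(S)=S_t+JI+\rho$ give
$$
\dot{\mathcal E}=\langle S_t,\mathcal R\rangle+\langle JI+\rho,\ H'(Y)-H'(S)\rangle .
$$
By (A4)–(A6) and (A8),
$$
|\dot{\mathcal E}|\lesssim n^2+\delta^{1-\gamma}n\lesssim\varepsilon^{4-8\gamma}e^{-c\varepsilon t}.
$$
Integration yields
$$
\|\eta\|\lesssim\varepsilon^{3/2-4\gamma}.\tag{A9}
$$

For small $\varepsilon$, (A7)–(A9) strictly improve all four bounds in (A2). The solution also stays in a region where the vector field is bounded and Lipschitz. It therefore exists, and satisfies these estimates, for all $t\ge0$. ∎

## Appendix B: The linearized problem

In this appendix, $B$, $G$, $w$ and $Q$ belong to $\Phi_v$. Let $\Lambda=(1-\partial^2)^{-1/2}$, and let $L^2_a$ and $H^{\pm1}_a$ carry the weight $e^{ax}$, with $0<a\le\kappa/2$. On these spaces $\partial$ has the symbol $z=ik-a$, and $\partial\Lambda$ has the symbol $f(z)=z(1-z^2)^{-1/2}$.

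In the variables $\psi_\pm=q\mp\Lambda u\in L^2_a$, the operator $\mathcal A$ acts as
$$
\psi_\pm\mapsto\big(v\partial\mp f(\partial)\big)\psi_\pm+\partial h,\qquad h=(BGB-\Lambda^2)u.\tag{B1}
$$
Call its constant-coefficient part $\mathcal A_0$.

The function $f$ is imaginary on the imaginary axis, and $|f'|\le(1-a^2+k^2)^{-3/2}$ on the segment from $ik$ to $z$. Also, $f(z)$ can be imaginary only when $z^2\le0$ or $z^2>1$, so $\operatorname{Re}f<0$ in the strip $-1<\operatorname{Re}z<0$. Consequently,
$$
\operatorname{Re}(f-vz)\ge a\left[v-(1-a^2+k^2)^{-3/2}\right],\qquad \operatorname{Re}(-f-vz)\ge av.\tag{B2}
$$
The bracket is bounded below by a positive constant, since $v^{-2}=1-\kappa^2<(1-\kappa^2/4)^3$.

### 1. Decay of the semigroup

**Lemma 5.** *If (SC) holds, then for all small $a>0$ there are $b,C>0$ such that $\|e^{t\mathcal A}\eta\|_a\le Ce^{-bt}\|\eta\|_a$ for $\eta\in X_a^0$ and $t\ge0$.*

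*Proof.* The identities
$$
G-\Lambda^2=GQ\Lambda^2,\qquad [\Lambda^2,w]=\Lambda^2(2w'\partial+w'')\Lambda^2
$$
show that $BGB-B^2\Lambda^2$ is compact from $H^{-1}_a$ to $H^1_a$.

We use the following fact [15]: a multiplication operator and a Fourier multiplier have a compact commutator on $L^2$ if both functions are continuous and have finite limits at $\pm\infty$. With $\beta=(B^2-1)^{1/2}$, it follows that, in the variables $(\Lambda u,q)$,
$$
\mathcal A=\mathcal A_0+\begin{pmatrix}0&0\\ \beta f(\partial)\beta&0\end{pmatrix}+\text{compact}.
$$
Conjugate by $e^{\varphi}$, where $\varphi'=C_1\beta^2$. The function $\varphi$ is bounded. The conjugation adds $-vC_1\beta^2$ and further compact terms.

For large $C_1$, this damping dominates the off-diagonal term. By (B2), $\mathcal A$ is then similar to a compact perturbation of the generator of an exponentially decaying semigroup.

A compact perturbation of the generator leaves the essential growth bound unchanged. If this bound is negative, the semigroup decays exponentially unless its generator has an eigenvalue with $\operatorname{Re}\lambda\ge0$ [16, Secs. IV.2 and V.3]. Condition (SC) excludes such an eigenvalue on $X_a^0$. ∎

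### 2. Proof of Proposition 3

We reduce the problem to the following result of Pego and Weinstein [10]. On $L^2_{1/2}$, the only eigenvalue of
$$
\partial_\xi(1-\partial_\xi^2-3U),\qquad U(\xi)=\operatorname{sech}^2(\xi/2),
$$
in the closed right half-plane is $0$, and its eigenspace is spanned by $U'$. Reductions of this kind are also used in [12,13].

Suppose that, along a sequence $v\downarrow1$, there are eigenfunctions $\eta\in X_a^0$ with $\operatorname{Re}\lambda\ge0$ and $a\in(0,\kappa/2]$. By (B1),
$$
\hat\psi_\pm=\frac{z\,\hat h}{\lambda-vz\pm f(z)},\qquad h=(wGB+Gw+GQ\Lambda^2)u.\tag{B3}
$$
Each term of $h$ contains a factor that decays like $e^{-\kappa|x|}$. By (B2), the denominators have no zeros in the strip $-\kappa/2\le\operatorname{Re}z<0$. Hence $\eta\in X_{\kappa/2}$, and from now on we take $a=\kappa/2$.

Since $w,w',Q=O(\kappa^2)$, we have $\|h\|_{H^1_a}\lesssim\kappa^2\|\psi\|_{L^2_a}$. The first lower bound in (B2) is at least $c\kappa(\kappa^2+k^2)/(1+k^2)$. Thus (B3) gives, for $K\ge1$,
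$$
\|\psi_-\|_{L^2_a}\lesssim\kappa\|\psi\|_{L^2_a},\qquad
\|\mathbf 1_{|k|>K\kappa}\,\psi_+\|_{L^2_a}\lesssim(K^{-1}+\kappa)\|\psi\|_{L^2_a}.\tag{B4}
$$

For $|k|\le K\kappa$ and $z=\kappa\zeta$,
$$
f(z)-vz=\tfrac12\kappa^3(\zeta^3-\zeta)+O_K(\kappa^5).
$$
If $|\lambda|/\kappa^3\to\infty$ along a subsequence, then (B3) makes the low-frequency part of $\psi_+$ negligible as well, which contradicts (B4). We may therefore assume that $2\lambda/\kappa^3\to\lambda_0$, with $\operatorname{Re}\lambda_0\ge0$.

Pass to the variable $\xi=\kappa x$, and normalize $\psi_+$ in $L^2_{1/2}$. Both $w/\kappa^2$ and $Q/\kappa^2$ converge uniformly to $U$. By (B4), the operator $\Lambda$ can be replaced by the identity in the expression for $h$, with an error $o(\kappa^2)$. Thus
$$
\kappa^{-2}h=-\tfrac32U\psi_++o(1)\quad\text{in }L^2_{1/2}.
$$
Use (B3) for $|k|\le K\kappa$ and (B4) for the other frequencies, and then let $K\to\infty$. This gives
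$$
\psi_+=-3\partial_\xi(\lambda_0-\partial_\xi+\partial_\xi^3)^{-1}(U\psi_+)+o(1).
$$
The operator on the right is compact on $L^2_{1/2}$, because its symbol is bounded and vanishes at infinity and $U$ decays. A subsequence of $\psi_+$ therefore converges strongly to a nonzero solution of
$$
\lambda_0\psi=\partial_\xi(1-\partial_\xi^2-3U)\psi .
$$
By the result of [10], $\psi$ is a nonzero multiple of $U'$.

Finally, let $\Psi=\partial_c\big[c\,U(\sqrt c\,\xi)\big]_{c=1}$. The explicit profile shows that
$$
\kappa\,\Xi_v\to2\,(1,-1)\int_{-\infty}^{\xi}\Psi\,d\xi'
$$
in $H^1$ with the weight $e^{-\xi/2}$. Together with (B4), the condition $\langle\Xi_v,\eta\rangle=0$ gives in the limit
$$
0=\int U'(\xi)\int_{-\infty}^\xi\Psi\,d\xi'\,d\xi=-\int U\Psi\,d\xi=-\frac34\int U^2d\xi .
$$
This is a contradiction. ∎
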